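\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}

\begin{document}
\title[Components of the support of super-Brownian motion]
{The number of connected components of the support of super-Brownian motion with general branching mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the support of super-Brownian motion at a fixed time has finitely many connected components, and is connected with positive probability, when the branching mechanism is regular and close enough to linear. For faster mechanisms it has infinitely many. Up to the value of the constant $a$, the transition occurs at $u\exp(a\sqrt{\log u})$ in dimensions $d\geq2$ and at $u^{1+a/\log\log u}$ in dimension one.
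\end{abstract}
\maketitle

\section{Introduction}

Super-Brownian motion is a measure-valued process that models a large population whose members diffuse in $\RR^d$ and reproduce independently. Reproduction is encoded by a convex function $\psi$, the branching mechanism, and the classical process has $\psi(u)=u^2$. Background can be found in Perkins \cite{P02} and Duquesne and Le Gall \cite{DLG}. Our subject is the topology of the closed support at a fixed time for general $\psi$.

Iscoe \cite{Is} proved that the classical process has compact support, and Sheu \cite{Sh} gave an integral test for general $\psi$; see Zhang and Zhou \cite{ZZ} for recent quantitative versions. For the classical process with $d\geq3$, Tribe \cite{Tr} showed that the component of a typical point of the support is a singleton. For $d\geq4$ the support is totally disconnected (Perkins \cite{P95}, Abraham \cite{Ab}). Total disconnectedness in high dimensions was extended to more general mechanisms by Delmas \cite{De} and to $\Lambda$-Fleming-Viot processes by Zhou \cite{Zh}. In the other direction, Perkins and S\'enizergues \cite{PS} found nontrivial components in the supports of some related random measures.

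The disconnectedness results all rely on small families that end up apart from the rest of the population. They leave open whether such families always occur, so that a compact support must consist of infinitely many pieces. To our knowledge, no branching mechanism was known for which the support is compact and is connected with positive probability.

We show that such mechanisms exist in every dimension, and we locate the transition between finitely and infinitely many components. Let $v(t)$ be the mean number of ancestors, per unit of initial mass, a time $t$ before the observation, and put $h(t)=-tv'(t)/v(t)$. The number of components is decided by comparing $h(t)$ with $\log(1/t)$ if $d\geq2$, and with $\log\log(1/t)$ if $d=1$. The two criteria in Theorem \ref{main} match up to a constant factor, and the criterion for finiteness assumes that $h$ is regularly varying. We do not address Dawson's question, discussed in \cite{PS}, of whether the classical support is totally disconnected for $d=2,3$.

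We follow the finitely many ancestors of the population along a sequence of times increasing to the observation time. Their displacements are controlled as in Dawson and Hochberg \cite{DH} and Liu and Zhou \cite{LZ}. We call an ancestor sheltered if the descendants of the \emph{other} ancestors fill a ball around its latest step. A sheltered line of descent stays in one component. When $h$ is large, the places where shelter is lost form a subcritical branching process. When $h$ is small, we resample a few families near the boundary of the support and show that many of them detach.

Section \ref{s2} introduces the branching mechanism and the function $h$. Section \ref{s3} describes the process through its clusters. In Section \ref{s4} we state and prove the main result and work out examples.

\section{The branching mechanism}\label{s2}

\subsection{Critical branching mechanisms}
Let
\[
\psi(u)=\sigma^2u^2+\int_0^\infty(e^{-uz}-1+uz)\,\pi(dz),\qquad \int_0^\infty(z\wedge z^2)\,\pi(dz)<\infty .
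\]
We always assume Grey's condition $\int^\infty du/\psi(u)<\infty$. For $t>0$ define $v(t)$, $\la(t)$ and $h(t)$ by
\[
\int_{v(t)}^\infty\frac{du}{\psi(u)}=t,\qquad \la(t)=-\frac{v'(t)}{v(t)}=\frac{\psi(v(t))}{v(t)},\qquad h(t)=t\la(t).
\]
Since $\psi(u)/u$ is increasing, $\la$ is decreasing. Since $\psi(u)/u^2$ is nonincreasing, $t\geq v(t)/\psi(v(t))$, that is, $h\geq1$. For $s\leq r$ we therefore have
\begin{equation}\label{vfacts}
\log\frac{v(s)}{v(r)}=\int_s^r\la(u)\,du\geq\log\frac rs,\qquad \log\frac{v(t)}{v(2t)}\leq h(t).
\end{equation}

\subsection{Growth of the number of ancestors}
Our regularity condition is the following.
\begin{equation}\tag{R}\label{R}
h\text{ is regularly varying at $0$ with index $-\alpha$, for some }\alpha\in[0,1).
\end{equation}
Under \eqref{R}, for each fixed $L\geq1$ and all small $t$,
\begin{equation}\label{reg}
\la(t/2)\leq4\la(t),\qquad \la(t/L)\geq L\la(t)/2 .
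\end{equation}
Also, for $a>\alpha$ and small $t$, Potter's bounds \cite[Theorem 1.5.6]{BGT} give
\begin{equation}\label{potter}
h(t)\leq t^{-a},\qquad h(2^{-i}t)\leq2h(t)\,2^{ai}\quad\text{for all }i\geq0 .
\end{equation}
The following cases show the range of behaviour. The last two are treated in Section \ref{examples}.
\begin{itemize}
\item If $\psi(u)=u^{1+\beta}$ with $0<\beta\leq1$, then $h\equiv1/\beta$.
\item If $\psi(u)\sim u\exp((\log u)^\theta)$ as $u\to\infty$, with $0<\theta<1$, then $h(t)$ is of order $(\log(1/t))^{(1-\theta)/\theta}$.
\item If $\psi(u)\sim u(\log u)^\gamma$ with $\gamma>2$, then \eqref{R} holds with $\alpha=1/(\gamma-1)$.
\end{itemize}

\section{Super-Brownian motion and its cluster representation}\label{s3}

\subsection{The cluster representation}
Super-Brownian motion $X$ started from a finite measure $\mu$ on $\RR^d$ is determined by
\[
\EE e^{-\langle X_t,f\rangle}=e^{-\langle\mu,V_tf\rangle},\qquad \partial_tV_tf=\tfrac12\Delta V_tf-\psi(V_tf),\quad V_0f=f .
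\]
The individuals with descendants at a given time form the reduced tree. We index it by the time $s$ remaining until the observation and call $s$ the \emph{level}. Levels thus decrease to $0$ as the population evolves.

The next proposition collects known facts. The law of the reduced tree is given in \cite[Theorem 2.7.1]{DLG}, and the spatial statements come from the L\'evy snake construction of $X$ in \cite[Chapter 4]{DLG}. For stable branching see also \cite[Section 3]{DP}.

\begin{proposition}\label{cluster}
For $r>0$ and $x\in\RR^d$ there is a branching Brownian motion, with law $P_{r,x}$, that starts from one particle at $x$ at level $r$ and has the following properties.
\begin{itemize}
\item[(i)] Particles never die. At level $s$ each of them splits into at least two, independently, at rate $-\la'(s)/\la(s)$. Given the tree, particles move as independent standard Brownian motions. The number $M_{r,s}$ of particles at level $s\in(0,r]$ is finite, and
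\begin{equation}\label{F}
F_{r,s}(\theta):=\EE\big[1-(1-\theta)^{M_{r,s}}\big]=\frac{v(r+\tau)}{v(r)}\quad\text{if }\theta=\frac{v(s+\tau)}{v(s)},\ \tau\geq0 .
\end{equation}
\item[(ii)] As $s\to0$, the counting measure of the positions at level $s$, divided by $v(s)$, converges weakly in probability to a nonzero finite measure $Z$.
\item[(iii)] $X_T$ has the law of $\sum_iZ_i$, where the $Z_i$ come from independent systems with laws $P_{T,x_i}$ and $(x_i)$ is a Poisson process with intensity $v(T)\mu$.
\end{itemize}
\end{proposition}

We call this system a \emph{cluster} and write $S=\supp Z$. A particle and its position are denoted by the same letter. Given the system down to level $s$, the particles $y$ at level $s$ start independent subclusters with laws $P_{s,y}$. Their supports $S(y)$ are nonempty and have union $S$. From (i) we get, for $s\leq r'\leq r$,
\begin{equation}\label{mean}
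\EE M_{r,s}=\frac{v(s)}{v(r)},\qquad P(M_{r,s}=1)=\frac{\la(r)}{\la(s)},\qquad F_{r,s}=F_{r,r'}\circ F_{r',s}.
\end{equation}

Below, $B(x,r)$ is a closed ball, and $C,c$ are positive constants that depend only on $d$ unless stated otherwise. The phrase ``for small $t$'' allows a threshold depending on $\psi$ and on the parameters already fixed. For a standard Brownian motion $W$ we use the bound
\begin{equation}\label{gauss}
P(|W_t|\geq D\sqrt t)\leq2^{d/2}e^{-D^2/4}.
\end{equation}

\subsection{The support recovered from the lines of descent}
The first lemma sums the largest displacements of the ancestors over successive time intervals, as in \cite{DH,LZ}. Under $P_{r,x}$ put $R=\sup_{z\in S}|z-x|$.

\begin{lemma}\label{radius}
Let $0<a<1$ and suppose that $h(2^{-i}r)\leq H2^{ai}$ for all $i\geq0$. Then for $y\geq0$,
\[
P_{r,x}\big(R>C(a,d)\sqrt r\,(\sqrt H+\sqrt y)\big)\leq e^{-y}.
\]
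\end{lemma}
\begin{proof}
Put $r_i=2^{-i}r$ and $m_i=\log(v(r_{i+1})/v(r))$. By \eqref{vfacts}, $m_i\leq C(a)H2^{ai}$. Let $b_i^2=4(m_i+i+y+d)$. By \eqref{mean} and \eqref{gauss}, the probability that for some $i$ a particle at level $r_{i+1}$ is farther than $b_i\sqrt{r_{i+1}}$ from its ancestor at level $r_i$ is at most $2^{d/2}\sum_{i\geq0}e^{-i-y-d}\leq e^{-y}$. Outside this event, Proposition \ref{cluster}(ii) gives $R\leq\sum_ib_i\sqrt{r_{i+1}}$, which is at most the stated bound.
\end{proof}

Given a geometric sequence of levels $s_j\downarrow0$, a \emph{line of descent} is a sequence of particles $\xi_j$ at levels $s_j$, each descending from the previous one.

\begin{lemma}\label{lines}
Suppose that $h(t)\leq t^{-a}$ for some $a\in(0,1)$ and all small $t$. Then almost surely
\[
\max_{y\text{ at level }s_j}\ \sup_{z\in S(y)}|z-y|\longrightarrow0 .
\]
Consequently $S$ is compact, the lines of descent converge uniformly, and $S$ is the set of their limits. Moreover $S$ has no isolated point.
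\end{lemma}
\begin{proof}
By \eqref{vfacts}, $\log v(s_j)=O(s_j^{-a})$. Apply Lemma \ref{radius} at level $s_j$ with $H=s_j^{-a}$ and $2\log v(s_j)$ in place of $y$. The expected number of subclusters whose radius exceeds a fixed multiple of $s_j^{(1-a)/2}$ is $O(1/v(s_j))=O(s_j)$. The Borel-Cantelli lemma gives the first claim.

The second follows because $S(y)$ is the finite union of the supports of the subclusters of $y$ at any lower level. Finally, $\la(s)\to\infty$ as $s\to0$, so every particle eventually splits. Two lines chosen independently of the motion, once separated, have distinct limits almost surely. Hence each $S(y)$ has at least two points.
\end{proof}

The hypothesis of Lemma \ref{lines} holds in both parts of Theorem \ref{main}. We shall also need the cost of keeping a cluster small.

\begin{lemma}\label{small}
Suppose that $H\geq2$ and $h(2^{-i}r)\leq H2^{i/2}$ for all $i\geq0$. There is an integer $l=l(H)$ with $1\leq l\leq C\log H$ such that the following hold for $s=2^{-l}r$.
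\begin{itemize}
\item[(a)] If $|y-x|\leq D\sqrt r$, then with $P_{r,x}$-probability at least $cH^{-4}e^{-2D^2}$ there is only one particle at level $s$ and it lies in $B(y,\sqrt r/2)$.
\item[(b)] $P_{s,z}(R\leq\sqrt r/2)\geq1/2$ for every $z$.
\end{itemize}
In particular, $P_{r,x}(S\subset B(y,\sqrt r))\geq cH^{-4}e^{-2D^2}$ if $|y-x|\leq D\sqrt r$.
\end{lemma}
\begin{proof}
Lemma \ref{radius} applies at level $s$ with $H2^{l/2}$ in place of $H$. It gives $R\leq C\sqrt{rH}\,2^{-l/4}$ with probability at least $1/2$. So (b) holds if $l$ is the least integer with $2^l\geq C'H^2$, for a large constant $C'$. For this $l$ we have $\la(r)/\la(s)\geq2^{-3l/2}/H\geq cH^{-4}$. Now (a) follows from \eqref{mean} and the Gaussian density.
\end{proof}

\section{The number of components of the support}\label{s4}

The two thresholds have a simple explanation. At a given place on the boundary of the support, a family of age $t$ detaches with a probability that is exponentially small in $h(t)$. If $d\geq2$, the number of such places is a power of $1/t$. If $d=1$, there are only boundedly many, and the chances must be summed over the dyadic values of $t$.

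\subsection{The main result}
Write $\cN(A)$ for the number of connected components of $A$, and put
\[
\varphi_d(t)=\begin{cases}\log\log(1/t),&d=1,\\ \log(1/t),&d\geq2.\end{cases}
\]

\begin{theorem}\label{main}
For every $d\geq1$ there are constants $0<\kappa_d<K_d<\infty$ such that the following hold for every finite measure $\mu\neq0$ and every $T>0$.
\begin{itemize}
\item[(i)] If \eqref{R} holds and $\liminf_{t\to0}h(t)/\varphi_d(t)>K_d$, then
\[
\EE\,\cN(\supp X_T)<\infty\qquad\text{and}\qquad P\big(\cN(\supp X_T)=1\big)>0 .
\]
Almost surely $\supp X_T$ is the closure of its interior, and its components are path connected. Moreover $\EE_{t,0}\,\cN(S)\to1$ as $t\to0$.
\item[(ii)] If $\limsup_{t\to0}h(t)/\varphi_d(t)<\kappa_d$, then $\cN(\supp X_T)=\infty$ almost surely on $\{X_T\neq0\}$.
\end{itemize}
\end{theorem}

\subsection{Some estimates on the reduced tree}

\begin{lemma}\label{thin}
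Under $P_{r,x}$, let $N$ be the number of particles at level $s$ in a Borel set $A$, and let $g=P(x+W_{r-s}\in A)$. Then for $0<\theta\leq1$,
\[
\EE\big[1-(1-\theta)^N\big]\geq gF_{r,s}(\theta),\qquad P(N\geq1)\leq2F_{r,s}(g).
\]
\end{lemma}
\begin{proof}
Write $M=M_{r,s}$. Given the tree, $N$ has mean $gM$. By concavity, $1-(1-\theta)^N\geq(N/M)(1-(1-\theta)^M)$, which gives the first bound. The second follows from $\min(1,gM)\leq2(1-(1-g)^M)$.
\end{proof}

From here to the end of Section \ref{finite} we assume \eqref{R} and that $h(t)\to\infty$ as $t\to0$.

\begin{lemma}\label{Fbounds}
\begin{itemize}
\item[(a)] For small $r$, all $s\in[r/2,r]$ and all $\theta\in(0,1]$, $F_{r,s}(\theta)\leq\theta^{1/5}$.
\item[(b)] For fixed $L\geq2$ and $\theta\in(0,1)$, and small $r$, $F_{r,r/L}(\theta)\geq\theta^{4/L}$.
\end{itemize}
\end{lemma}
\begin{proof}
With $\tau$ as in \eqref{F}, put $n_u=\int_0^\tau\la(u+w)\,dw$. Then $\theta=e^{-n_s}$ and $F_{r,s}(\theta)=e^{-n_r}$.

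(a) For $w\leq r$, \eqref{reg} gives $\la(s+w)\leq4\la(r+w)$. So $n_s\leq4n_r$ if $\tau\leq r$. If $\tau>r$, then $n_s\leq\int_0^r\la(s+w)\,dw+n_r\leq5n_r$.

(b) Let $s=r/L$. Since $\int_s^{2s}\la\geq h(2s)/2\to\infty$, we have $\tau\leq s$ for small $r$. Then \eqref{reg} gives $n_s\geq\tau\la(2s)\geq\tau L\la(r)/4\geq Ln_r/4$.
\end{proof}

\subsection{Some estimates on covering balls}
We begin with a routine multiscale argument.

\begin{lemma}\label{base}
There is $c_0=c_0(d)\in(0,1)$ such that $P_{t,x}(S\supset B(y,\sqrt t/4))\geq c_0$ for small $t$ and $|x-y|\leq\sqrt t$.
\end{lemma}
\begin{proof}
Put $s_i=16^{-i-1}t$ for $i\geq0$. Let $Q$ be the cube of side $2\sqrt{s_0}$ centred at $y$, which contains the ball. Divide $Q$ into $4^{di}$ equal cubes of order $i$. There is $g=g(d)>0$ such that a Brownian motion started in a cube of order $i$ lies in any given subcube of order $i+1$ at time $s_i-s_{i+1}$ with probability at least $g$. We may also assume $P(x+W_{t-s_0}\in Q)\geq g$.

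Fix $\theta\leq1/2$ with $g\theta^{1/4}\geq5\theta$. Suppose that a cube of order $i$ holds at least $n$ particles at level $s_i$. Let $N$ count the particles at level $s_{i+1}$ in one of its subcubes. Lemmas \ref{thin} and \ref{Fbounds}(b) give
\[
P(N<2n)\leq(1-\theta)^{-2n}(1-g\theta^{1/4})^n\leq e^{-\theta n}.
\]
Choose $n_0$ with $\sum_{i\geq0}4^{d(i+1)}\exp(-\theta2^in_0)\leq1/2$. If $Q$ holds at least $n_0$ particles at level $s_0$, then with probability at least $1/2$, for every $i$, each cube of order $i$ holds at least $2^in_0$ particles at level $s_i$. In that case $Q\subset S$ by Lemma \ref{lines}.

Finally, let $N_0$ count the particles in $Q$ at level $s_0$, and fix $\theta_0\in(0,1)$ with $g\theta_0^{1/4}\geq2\theta_0n_0$. Then
\[
2\theta_0n_0\leq\EE\big[1-(1-\theta_0)^{N_0}\big]\leq\theta_0n_0+P(N_0\geq n_0).
\]
So we may take $c_0=\theta_0n_0/2$.
\end{proof}

Define
\[
p(t,D,\eta)=\inf_{|x-y|\leq D\sqrt t}P_{t,x}\big(S\supset B(y,\eta\sqrt t)\big).
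\]
Part (b) of the next lemma is the key estimate. Up to distances of order $\sqrt{th(t)}$, the Gaussian cost of reaching a ball can be divided by any prescribed constant.

\begin{lemma}\label{travel}
There is $C_1=C_1(d)\geq1$ with the following properties.
\begin{itemize}
\item[(a)] For small $t$ and all $D\geq0$, $p(t,D,1/8)\geq\exp(-C_1(1+D^2))$.
\item[(b)] Let $J\geq2$ be an integer, and put $\eta_J=2^{-J/2}/4$ and $\chi_J=2^{-J}/C_1$. For small $t$ and $1+D^2\leq\chi_Jh(t)$,
\[
p(t,D,\eta_J)\geq\exp\big(-C_1(1+D^2/J)\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Fix the ball to be covered, with centre $y$. Let $w(s,z)$ be $v(s)$ times the $P_{s,z}$-probability that $S$ contains it. A cluster covers the ball if one of its subclusters does. So by Lemma \ref{thin} and \eqref{F},
\begin{equation}\label{step}
\inf_Aw(s,\cdot)\geq v(s+\tau)\quad\Longrightarrow\quad w(r,z)\geq P(z+W_{r-s}\in A)\,v(r+\tau).
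\end{equation}
For (a), take $r=t$, $s=t/2$ and $A=B(y,\sqrt s)$, and use Lemma \ref{base} together with $F_{r,s}(c_0)\geq c_0$.

For (b), we spread the journey over $J$ scales. For $0\leq i\leq J$ put
\[
t_i=2^{-i}t,\qquad A_i=B\big(x+\tfrac iJ(y-x),\sqrt{t_i}\big).
\]
A Brownian motion started in $A_{i-1}$ is in $A_i$ at time $t_{i-1}-t_i=t_i$ with probability at least $e^{-G_i}$, where $G_i=C(1+D^2t/(J^2t_i))$. Define
\[
\tau_J=\frac{\log(1/c_0)}{\la(2t_J)},\qquad \tau_{i-1}=\tau_i+\frac{G_i}{\la(2t_{i-1})}.
\]
By \eqref{reg}, $\la(t)/\la(2t_i)\leq4t_i/t$ for $0\leq i\leq J$. Hence, for a suitable $C_1$ that does not depend on $J$,
\[
\tau_0\la(t)\leq4\log(1/c_0)+4\sum_{i=1}^J\frac{t_{i-1}}t\,G_i\leq C_1(1+D^2/J).
\]
The condition on $D$ now gives $\tau_0\leq t_J$.

We claim that $w(t_i,\cdot)\geq v(t_i+\tau_i)$ on $A_i$. For $i=J$ this follows from Lemma \ref{base}, because $v(t_J+\tau_J)\leq e^{-\tau_J\la(2t_J)}v(t_J)=c_0v(t_J)$. If it holds for $i$, then on $A_{i-1}$ we get from \eqref{step} that
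\[
w(t_{i-1},\cdot)\geq e^{-G_i}v(t_{i-1}+\tau_i)\geq v(t_{i-1}+\tau_{i-1}).
\]
The last inequality uses \eqref{vfacts} and $t_{i-1}+\tau_{i-1}\leq2t_{i-1}$. This proves the claim, and so $w(t,x)/v(t)\geq e^{-\tau_0\la(t)}$.
\end{proof}

\begin{lemma}\label{big}
For every $D>0$, $P_{t,0}(S\supset B(0,D\sqrt t))\to1$ as $t\to0$.
\end{lemma}
\begin{proof}
Fix $\ep\in(0,1)$. Enlarge $D$ so that $P(|W_1|>D)\leq\ep$, and choose $J$ with $4C_1D^2/J\leq\ep/2$. For large $L$, put $s=t/L$ and $\theta=e^{-\ep L}\leq1/2$. Let $N$ count the particles at level $s$ in $B(0,D\sqrt t)$. By Lemmas \ref{thin} and \ref{Fbounds}(b), for small $t$,
\[
\EE(1-\theta)^N\leq1-(1-\ep)e^{-4\ep}\leq5\ep .
\]
Since $(1-\theta)^{1/\theta}\geq1/4$, we get $P(N\leq e^{\ep L})\leq20\ep$.

Cover $B(0,D\sqrt t)$ by $C(d,D,J)L^{d/2}$ balls of radius $\eta_J\sqrt s$ with centres in it. By Lemma \ref{travel}(b), for small $t$, each of the $N$ subclusters covers a given one of these balls with probability at least $e^{-C_1-\ep L/2}$. So the probability that $S\not\supset B(0,D\sqrt t)$ is at most
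\[
20\ep+C(d,D,J)L^{d/2}\exp\big(-e^{-C_1+\ep L/2}\big).
\]
Let $t\to0$, then $L\to\infty$, and then $\ep\to0$.
\end{proof}

\subsection{Finitely many components}\label{finite}
Fix $\delta\in(0,1/2]$ and then $J\geq2$, both depending only on $d$, so that
\begin{equation}\label{deltaJ}
\frac1{20\delta}\geq64C_1+2,\qquad \frac{64C_1}J\leq\frac{\delta}{2560}.
\end{equation}
Put $\eta=\eta_J\leq1/8$ and $\chi=\chi_J/66$.

Consider a cluster with law $P_{t,0}$. \emph{Generation} $i$ consists of the particles at level $r_i=(1-\delta)^it$. The words parent and child will refer to consecutive generations. For a particle $x$, let $S^x$ be the union of the sets $S(x')$ over the other particles $x'$ of its generation. If $y$ is the parent of $x$, then $S^y\subset S^x$.

Let $(\rho_i)_{i\geq0}$ be deterministic numbers with
\begin{equation}\label{rho}
\rho_*^2\leq\rho_i^2\leq\chi h(r_i),\qquad \rho_{i+1}\leq(1+\delta/4)\rho_i ,
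\end{equation}
where $\rho_*\geq8/\delta$ is the constant of Lemma \ref{long} below. A particle $x$ of generation $i\geq1$ with parent $y$ is \emph{sheltered} if
\begin{equation}\label{shelter}
B\big(y,|x-y|+\rho_i\sqrt{r_i}\big)\subset S^x .
\end{equation}
Let $\cE$ be the set of unsheltered particles, in generations $i\geq1$, whose ancestors in generations $1,\ldots,i-1$ are all sheltered. Whether $x$ is sheltered, and whether $x\in\cE$, does not depend on the subcluster of $x$. We use this fact repeatedly.

The step from $y$ to $x$ is \emph{long} if $|x-y|>\delta\rho_{i-1}\sqrt{r_{i-1}}/4$, and \emph{short} otherwise. By \eqref{rho}, $\rho_i\sqrt{r_i}\leq(1-\delta/4)\rho_{i-1}\sqrt{r_{i-1}}$. After a short step the ball in \eqref{shelter} therefore lies in $B(y,\rho_{i-1}\sqrt{r_{i-1}})$, so $x$ is sheltered if $y$ is. Hence every member of $\cE$ in a generation $i\geq2$ was reached by a long step.

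\begin{lemma}\label{long}
There are $\rho_*\geq8/\delta$, $\gamma>0$ and $C_2\geq2$, depending only on $d$, such that the following holds for small $t$ under \eqref{rho}. The expected number of members of $\cE$ in generation $i\geq1$ reached by a long step is at most
\[
C_2^{\,i}\exp(-\gamma\rho_{i-1}^2).
\]
If $d=1$, $\alpha=0$ and $i\geq2$, it is also at most $i\,h(r_{i-1})^4\exp(-\gamma\rho_{i-1}^2)$.
\end{lemma}
\begin{proof}
Write $r=r_{i-1}$, $s=r_i$ and $\rho=\rho_{i-1}$.

\smallskip\noindent\emph{Step 1: occupied cubes.}
By \eqref{mean} and Lemma \ref{Fbounds}(a), $F_{t,r}(\theta)\leq\theta^{5^{1-i}}$. By Lemma \ref{thin} and \eqref{gauss}, a cube at distance $D\sqrt t$ from the origin meets generation $i-1$ with probability at most $C\exp(-5^{1-i}D^2/4)$. Sum this over a grid of cubes of side $\sqrt r\geq2^{-i/2}\sqrt t$. The expected number of cubes that meet generation $i-1$ is then at most $C_2^{\,i}$, for a suitable $C_2$.

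\smallskip\noindent\emph{Step 2: steps of a given length.}
For an integer $m$, a child $x$ of $y$ is of \emph{class} $m$ if $m\leq|x-y|/\sqrt r<m+1$. Long steps have $m\geq\delta\rho/8$. Fix such an $m$ and put $D=4\max(m,\rho)$.

Let $\cB$ be a lattice family of balls of radius $\eta\sqrt s$ whose interiors cover $\RR^d$, such that any ball of radius $D\sqrt r$ meets at most $C(D/\eta)^d$ of them. We absorb $\eta$ into the constants from now on. Call $B\in\cB$ \emph{near} $y$ if it meets $B(y,(m+1+\rho)\sqrt r)$. Then $y$ and its children of class $m$ are within $D\sqrt r$ of the centre of $B$.

By Lemma \ref{travel}, a particle at level $r$ or $s$ within $D\sqrt r$ of the centre of $B$ has a subcluster covering $B$ with probability at least
\[
p=\begin{cases}\exp(-C_1(1+32m^2)),&m\geq\rho,\\ \exp(-C_1(1+32\rho^2/J)),&m<\rho.\end{cases}
\]
In the second case we used $r\leq2s$, $h(s)\geq h(r)/2$ and $\rho^2\leq\chi h(r)$.

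Let $Y$ count the pairs $(y,B)$ with the following properties: $y$ is in generation $i-1$; its line is sheltered in generations $1,\ldots,i-1$; $B$ is near $y$; and $B\not\subset S^y$. Suppose that $x\in\cE$ is a child of $y$ of class $m$. Then some $B$ near $y$ is not contained in $S^x$. So $(y,B)$ is counted by $Y$, and no other child of $y$ of class $m$ has a subcluster covering $B$.

Whether $(y,B)$ is counted does not depend on the subcluster of $y$. Let $N$ be the number of children of $y$ of class $m$. For a counted pair, the expected number of such $x$ is at most
\[
\EE\big[N(1-p)^{N-1}\big]\leq p^{-1}P(N\geq1)\leq Cp^{-1}e^{-m^2/(20\delta)},
\]
by Lemmas \ref{thin} and \ref{Fbounds}(a) and \eqref{gauss}. So the expected number of members of $\cE$ of class $m$ in generation $i$ is at most
\begin{equation}\label{classm}
Cp^{-1}e^{-m^2/(20\delta)}\,\EE Y .
\end{equation}

\smallskip\noindent\emph{Step 3: bounds on $\EE Y$.}
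Let $N_B$ count the particles of generation $i-1$ within $D\sqrt r$ of the centre of $B$. By Step 1, $\EE\#\{B:N_B\geq1\}\leq CD^dC_2^{\,i}$. Hence
\begin{equation}\label{Y1}
\EE Y\leq\sum_B\EE\big[N_B(1-p)^{N_B-1}\big]\leq Cp^{-1}D^dC_2^{\,i}.
\end{equation}

Now let $d=1$, $\alpha=0$ and $i\geq2$. Let $U$ count the particles $y$ that appear in a pair counted by $Y$, so that $Y\leq CDU$. For such a $y$, the balls \eqref{shelter} along its line form an interval in $S^y$ that contains $0$ and $B(y,\sqrt r)$. On the other hand, $B(y,(m+3+\rho)\sqrt r)\not\subset S^y$.

By Lemma \ref{small} and \eqref{potter}, we have $S(y)\subset B(y,\sqrt r)$ with conditional probability at least $c\,h(r)^{-4}$. In that case $S=S^y$, and $y$ is within $(m+3+\rho)\sqrt r$ of one of the two endpoints of the component of $0$ in $S$. Each endpoint is interior to a ball of $\cB$ not contained in $S$, and $y$ is counted by the corresponding $N_B$. Thus
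\[
c\,h(r)^{-4}\,\EE U\leq2\,\EE\max\{N_B:B\not\subset S\}.
\]
For any $n>0$, the last expectation is at most
\[
n+\sum_B\EE\big[N_B(1-p)^{N_B};N_B>n\big]\leq n+Cp^{-1}e^{-pn/2}DC_2^{\,i}.
\]
Taking $n=2ip^{-1}\log C_2$ gives
\begin{equation}\label{Y2}
\EE Y\leq Cp^{-1}D^2\,i\,h(r)^4 .
\end{equation}

\smallskip\noindent\emph{Step 4: summation over $m$.}
Insert \eqref{Y1} or \eqref{Y2} in \eqref{classm}. By \eqref{deltaJ},
\[
\sum_{m\geq\delta\rho/8}D^{d+1}p^{-2}e^{-m^2/(20\delta)}\leq C\sum_{m\geq\rho}m^{d+1}e^{-2m^2}+C\rho^{d+2}e^{-\delta\rho^2/2560}.
\]
Both claims follow with $\gamma=\delta/3000$ and $\rho_*$ large.
\end{proof}

Let $q(t)=\la(t)/\la(r_1)$ be the probability that generation $1$ has only one particle. By \eqref{R}, $q(t)\to(1-\delta)^{1+\alpha}$ as $t\to0$, so $q(t)\leq1-\delta/2$ for small $t$.

\begin{lemma}\label{sub}
There is $K_d<\infty$ with the following property. Under the hypothesis of Theorem \ref{main}(i), for every $\ep>0$ and all small $t$, one can choose $(\rho_i)$ satisfying \eqref{rho} so that $\EE|\cE|\leq q(t)+\ep$.
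\end{lemma}
\begin{proof}
Put $K=(1+\log C_2)/\gamma$. For a large integer $n\geq4/\delta$ with $Kn\geq\rho_*^2$, let
\[
\rho_i^2=\min\{K(i+n),\ \chi h(r_i)\}.
\]
For small $t$ we have $\rho_0^2=Kn$, and $\rho_i^2\geq Kn$ for all $i$. Note that $\log(1/r_i)\geq\log(1/t)+\delta i$. By Lemma \ref{long}, once \eqref{rho} is checked, the generations $i$ with $\rho_{i-1}^2=K(i-1+n)$ contribute at most $Ce^{-n}$ to $\EE|\cE|$ through long steps.

\smallskip\noindent Case I: $d\geq2$ or $\alpha>0$. Take $K_d\geq K/(\chi\delta)$. For small $t$, the minimum is then $K(i+n)$ for every $i$. So \eqref{rho} holds and there are no other generations.

\smallskip\noindent Case II: $d=1$ and $\alpha=0$. Here \eqref{rho} holds for small $t$ because $h$ is slowly varying. The remaining generations have $i\geq2$ and $\rho_{i-1}^2=\chi h(r_{i-1})$. Take $K_1\geq6/(\gamma\chi)$. By the second bound in Lemma \ref{long}, their contribution for small $t$ is at most
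\[
\sum_{i\geq2}i\,e^{-\gamma\chi h(r_{i-1})/2}\leq\sum_{i\geq2}i\big(\log(1/t)+\delta(i-1)\big)^{-3},
\]
which tends to $0$ as $t\to0$.

\smallskip
It remains to count the members of $\cE$ reached by a short step, all of which are in generation $1$. Let $N$ be the number of particles of generation $1$ reached by a short step. Each is sheltered if another one, $x'$, satisfies $S(x')\supset B(x',3\rho_0\sqrt t)$. For fixed $n$, Lemma \ref{big} shows that this inclusion fails with a probability $\ep_t\to0$. So for small $t$, the expected number of unsheltered ones is at most
\[
\EE\big[N\ep_t^{N-1}\big]\leq P(N=1)+2\ep_t .
\]
If $N=1$, then either generation $1$ has one particle or some first step is long. By Lemmas \ref{thin} and \ref{Fbounds}(a) and \eqref{gauss}, $P(N=1)\leq q(t)+Ce^{-\delta Kn/320}$. Choose $n$ large and then $t$ small.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(i)]
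Fix $\ep\leq\delta/4$, and let $t_0$ be such that Lemma \ref{sub} and the bound $q(t)\leq1-\delta/2$ hold for all $t\leq t_0$.

In a cluster with law $P_{t,0}$, $t\leq t_0$, we define \emph{roots} in rounds. The initial particle is the root of round $0$. For a root $o$, let $\cE(o)$ be the set $\cE$ of the subcluster of $o$, regarded as a cluster in its own right. The members of $\cE(o)$ are roots of the next round. Membership of $x$ in $\cE(o)$ does not depend on the subcluster of $x$. By induction, the expected number of roots of round $l$ is at most $(1-\delta/4)^l$. So there are finitely many roots almost surely.

Every line of descent thus has a last root $o$, and all its later particles are sheltered within the subcluster of $o$. By \eqref{shelter}, the segments joining consecutive positions on the line after $o$ lie in the interior of $S$. They form a path from $o$ to the limit of the line.

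Let $S_o$ be the set of limits of the lines through $o$ that avoid $\cE(o)$. These lines form a compact set in the product topology, so $S_o$ is compact by Lemma \ref{lines}. Each $S_o$ lies in one path component of $S$, and $S=\bigcup_oS_o$. Hence the path components of $S$ are closed and finite in number, so they are its components. The paths above also show that $S$ is the closure of its interior.

An only child of a root is never sheltered. So $\cN(S)$ is at most the number of roots with two or more children. Let $g_l(t)$ be the expected number of such roots in the rounds before $l$. Then $g_0=0$ and
\[
g_{l+1}(t)\leq1-q(t)+(q(t)+\ep)\sup_{s\leq t_0}g_l(s).
\]
Since $1-q(t)\geq\delta/2$, induction gives $g_l(t)\leq\Gamma:=(1-2\ep/\delta)^{-1}$. Thus $\EE_{t,0}\,\cN(S)\leq\Gamma$ for $t\leq t_0$. As $\ep$ is arbitrary, $\EE_{t,0}\,\cN(S)\to1$.

By Proposition \ref{cluster}(iii), $\supp X_T$ is the union of the supports of the subclusters at a small level $t<T$. Their number has mean $v(t)\mu(\RR^d)$, and it equals $1$ with positive probability by \eqref{mean}. All the assertions follow.
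\end{proof}

\subsection{Infinitely many components}
We now drop \eqref{R} and assume that $h(t)\leq\kappa\varphi_d(t)$ for small $t$, where $\kappa\in(0,1]$ will be chosen below. A \emph{population} is a finite nonempty family of independent clusters started at a common level $T$. We write $S$ for the union of their supports. Let $s_j=2^{-j}$, and let $\cF_j$ be generated by the population down to level $s_j$. Put
\[
H_j=\kappa j\quad\text{if }d\geq2,\qquad H_j=\kappa\log j\quad\text{if }d=1 .
\]
For large $j$ we have $h(s_j)\leq H_j$, and $H_n\leq(n/j)H_j$ for $n\geq j$.

\begin{lemma}\label{calm}
There is an absolute constant $C_3$ such that, with $D_k=\sqrt{C_3H_k}$, the following holds almost surely for all large $k$. For every line of descent $(\xi_j)$ with limit $z$, at least $9k/10$ of the integers $j\in[k,2k)$ satisfy $|z-\xi_j|\leq D_k\sqrt{s_j}$.
\end{lemma}
\begin{proof}
Fix $j_0$ with $s_{j_0}\leq T$, and put $\zeta_j=|\xi_{j+1}-\xi_j|^2/s_j$. Given the tree, the $\zeta_j$ along a line are independent, and $\EE e^{\zeta_j/2}=2^{d/2}$. By \eqref{mean} and Markov's inequality, the probability that some line has
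\[
\sum_{j_0\leq j<n}\zeta_j>2(\log v(s_n)+dn)
\]
is $O(2^{dn/2}e^{-dn})$. By \eqref{vfacts}, $\log v(s_n)\leq nH_n+O(1)$. So almost surely, for large $n$, all these sums are at most $3nH_n$.

The Cauchy-Schwarz inequality gives $|z-\xi_j|^2/s_j\leq4\sum_{i\geq j}2^{-(i-j)/2}\zeta_i$. Hence, for large $k$,
\[
\sum_{j=k}^{2k-1}\frac{|z-\xi_j|^2}{s_j}\leq16\sum_{i\geq k}2^{-(i-2k)^+/2}\zeta_i\leq\frac{C_3}{10}\,kH_k
\]
for an absolute constant $C_3$. The claim follows.
\end{proof}

For large $k$ and $k\leq j<2k$, Lemma \ref{small} applies with $r=s_j$ and $H=2H_k$. Take $D=D_k+3+\sqrt d$. Both lower bounds $cH^{-4}e^{-2D^2}$ in that lemma are then at least $e^{-5C_3H_k}$ for large $k$. We fix $\kappa=\kappa_d<K_d$ so small that
\begin{equation}\label{cost}
e^{-5C_3H_k}\geq2^{-k/50}\quad\text{if }d\geq2,\qquad e^{-5C_3H_k}\geq k^{-1/2}\quad\text{if }d=1 .
\end{equation}

\begin{lemma}\label{highd}
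If $d\geq2$, then $P(\cN(S)=\infty)\geq3/4$ for every population.
\end{lemma}
\begin{proof}
\emph{Step 1: many separated points.}
Draw random lines of descent from one fixed initial particle, independently given the tree, by following a uniformly chosen offspring at each split. The number of splits along one line down to level $s$ is Poisson with mean $\log(\la(s)/\la(T))$. At each split, two lines part with probability at least $1/2$. So they are still together at level $s$ with probability at most $(\la(T)/\la(s))^{1/2}\leq(\la(T)s)^{1/2}$.

If they have parted, then given the tree and the choices, the first coordinates of their limits differ by a Gaussian variable of variance at least $2s$. Take $s=2^{-k/4}$. The difference is then at most $2^{-k/4}$ in absolute value with probability $O(2^{-k/8})$. Put $n_k=\lfloor2^{k/20}\rfloor$. Since $n_k^22^{-k/8}\to0$, with probability tending to $1$ the set $S$ contains $n_k$ points whose first coordinates differ pairwise by more than $2^{-k/4}$.

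\smallskip\noindent\emph{Step 2: vacant balls close to ancestors.}
Through each of these points, draw the line parallel to the second axis. Slide a ball of radius $3\sqrt{s_k}$ along it from infinity until the ball first touches $S$, at a point $z$. For every $j\geq k$ there is then a point $w$ with
\[
|w-z|=\operatorname{dist}(w,S)=3\sqrt{s_j}.
\]
In each cube of a grid of side $\sqrt{s_j}$ that is occupied at level $s_j$, \emph{designate} one particle by an $\cF_j$-measurable rule. Let $A_j$ be the event that there are at least $n_k/2$ pairs $(x,w)$ such that:
\begin{itemize}
\item the $x$ are distinct designated particles at level $s_j$;
\item the $w$ are at mutual distances at least $6\sqrt{s_j}$;
\item $|x-w|\leq D\sqrt{s_j}$ and $\operatorname{dist}(w,S)\geq3\sqrt{s_j}$ for each pair.
\end{itemize}
Apply Lemma \ref{calm} to lines of descent converging to the $n_k$ points $z$. For at least $4k/5$ of the $j\in[k,2k)$, at least half of these lines satisfy $|z-\xi_j|\leq D_k\sqrt{s_j}$. Since $D\sqrt{s_k}=o(2^{-k/4})$, their positions $\xi_j$ lie in distinct cubes, and $A_j$ occurs. So for large $k$ there is a deterministic $j\in[k,2k)$ with $P(A_j)\geq3/4$. Fix this $j$.

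\smallskip\noindent\emph{Step 3: resampling.}
Mark each designated particle at level $s_j$ independently with probability $k^{-d}$. Replace the subcluster of each marked particle by an independent one with the same law. The new support $S'$ has the same law as $S$.

Condition on an original population in $A_j$, and fix pairs as above. A pair $(x,w)$ \emph{succeeds} if $x$ is marked and its new support lies in $B(w,\sqrt{s_j})$. It is \emph{spoiled} if the new support of another marked particle meets $B(w,2\sqrt{s_j})$.

The pairs succeed independently. By \eqref{cost}, the mean number $\Lambda_k$ of successes is at least $n_kk^{-d}2^{-k/50}/2$, which tends to infinity. Each cube has at most one designated particle. So by Lemma \ref{radius}, a given pair is spoiled with probability at most $Ck^{-d}H_k^{d/2}=o(1)$, independently of its own success. By Chebyshev's and Markov's inequalities, with conditional probability tending to $1$ at least $\Lambda_k/4$ pairs succeed and are not spoiled.

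The subclusters that were not replaced miss every $B(w,2\sqrt{s_j})$. So each successful unspoiled pair gives a component of $S'$ inside $B(w,\sqrt{s_j})$, and these balls are disjoint. Letting $k\to\infty$ shows that $P(\cN(S)\geq n)\geq3/4$ for every $n$.
\end{proof}

\begin{lemma}\label{oned}
If $d=1$, then $P(\cN(S)=\infty)\geq1/8$ for every population.
\end{lemma}
\begin{proof}
Let $x_j$ be the rightmost particle at level $s_j$. For $k\leq j<2k$ put
\[
G_j=\{\max S\leq x_j+D_k\sqrt{s_j}\},\qquad I_j=\{P(G_j\mid\cF_j)\geq1/2\}.
\]
By Lemma \ref{calm}, $\sum_jP(G_j^c)\leq(1/10+o(1))k$. Also $P(I_j^c)\leq2P(G_j^c)$. So with probability at least $3/5-o(1)$, at least $k/2$ of the events $I_j$ occur.

Let $l=l(2H_k)=O(\log\log k)$ be as in Lemma \ref{small}. We make trials at some of the indices $j\in[k,2k)$. The first is at the least $j$ for which $I_j$ occurs. After a trial at $j$, the next is at the least $j'\geq j+l$ for which $I_{j'}$ occurs. The trial at $j$ succeeds if $x_j$ has only one descendant at level $s_{j+l}$, and this descendant is within $\sqrt{s_j}/2$ of $x_j+(D_k+2)\sqrt{s_j}$.

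The outcome of the trial is $\cF_{j+l}$-measurable. By \eqref{cost}, it succeeds with probability at least $k^{-1/2}$ given $\cF_j$. If $k/2$ of the $I_j$ occur, there are at least $k/(2l)$ trials. Hence for large $k$, some trial succeeds with probability at least $1/2$.

Condition on $\cF_j$ and on the first success being at $j$. Since $I_j$ occurs, the subclusters of the other particles at level $s_j$ all lie in $(-\infty,x_j+D_k\sqrt{s_j}]$ with probability at least $1/2$. Independently, by Lemma \ref{small}(b), with probability at least $1/2$ we have
\[
S(x_j)\subset\big[x_j+(D_k+1)\sqrt{s_j},\ x_j+(D_k+3)\sqrt{s_j}\big].
\]
So with probability at least $1/8$, the component of $\max S$ has length at most $2\sqrt{s_k}$. Letting $k\to\infty$, this component is a single point with probability at least $1/8$. Since $S$ has no isolated point, $S$ then has infinitely many components.
\end{proof}

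\begin{proof}[\bf Proof of Theorem \ref{main}(ii)]
Given $\cF_j$, the subclusters at level $s_j$ form a population with the same support $S$. By Lemmas \ref{highd} and \ref{oned}, $P(\cN(S)=\infty\mid\cF_j)\geq1/8$ for all large $j$. L\'evy's zero-one law gives $\cN(S)=\infty$ almost surely. Proposition \ref{cluster}(iii) transfers this to $X_T$.
\end{proof}

\begin{corollary}
If $\psi$ is regularly varying at infinity with index in $(1,2]$, then in every dimension $\supp X_T$ has infinitely many components almost surely on $\{X_T\neq0\}$.
\end{corollary}
\begin{proof}
If the index is $1+\beta$, then $h(t)\to1/\beta$ by Karamata's theorem. So Theorem \ref{main}(ii) applies.
\end{proof}

\subsection{Examples}\label{examples}
We first check that mechanisms with prescribed growth exist.

\begin{lemma}\label{exist}
Let $\ell$ be a positive increasing $C^1$ function on $[y_0,\infty)$ with $\ell'/\ell\to0$ and $\int^\infty dy/\ell(y)<\infty$. There is a branching mechanism with $\psi(u)\sim u\ell(\log u)$ as $u\to\infty$. For every such mechanism, writing $y=\log v(t)$, we have as $t\to0$
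\[
t\sim\int_y^\infty\frac{dz}{\ell(z)},\qquad h(t)\sim\ell(y)\int_y^\infty\frac{dz}{\ell(z)} .
\]
\end{lemma}
\begin{proof}
Take $\sigma=0$ and $\pi(dz)=z^{-2}\ell'(\log(1/z))\,dz$ on $(0,e^{-y_0})$. The function $(e^{-w}-1+w)/w$ is the distribution function of a positive random variable $\xi$ with $\EE\xi^{-1/2}<\infty$. Fubini's theorem gives
\[
\psi(u)/u=\EE\,\ell\big(y_0\vee(\log u-\log\xi)\big)-\ell(y_0).
\]
Since $\ell'/\ell\to0$, dominated convergence shows that this is asymptotic to $\ell(\log u)$. The other two statements follow from the definitions of $v$ and $h$.
\end{proof}

\subsubsection{Logarithmic mechanisms}
\begin{proposition}
Suppose that $\psi(u)\sim u(\log u)^\gamma$ with $\gamma>2$. In every dimension, $\supp X_T$ is compact, has finitely many components, and is nonempty and connected with positive probability. For $d=1$ it is a finite union of nondegenerate closed intervals.
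\end{proposition}
\begin{proof}
By Lemma \ref{exist}, $h(t)$ is asymptotic to a constant multiple of $t^{-1/(\gamma-1)}$. Apply Lemma \ref{lines} and Theorem \ref{main}(i).
\end{proof}
In this family, $\gamma>2$ is exactly Sheu's condition for compactness \cite{Sh}.

\subsubsection{Mechanisms near the transition}
\begin{proposition}
The following statements hold almost surely on $\{X_T\neq0\}$.
\begin{itemize}
\item[(a)] Let $\psi(u)\sim u\exp(a(\log u)^\theta)$ with $a>0$ and $0<\theta<1$. If $d\geq2$, then $\cN(\supp X_T)$ is finite for $\theta<1/2$ and infinite for $\theta>1/2$. For $\theta=1/2$ it is finite for small $a$ and infinite for large $a$. If $d=1$, it is always finite.
\item[(b)] Let $d=1$ and $\psi(u)\sim u^{1+a/\log\log u}$ with $a>0$. Then $\cN(\supp X_T)$ is finite for small $a$ and infinite for large $a$.
\end{itemize}
\end{proposition}
\begin{proof}
We use Lemma \ref{exist}. In (a) we have $h(t)\sim y^{1-\theta}/(a\theta)$ and $\log(1/t)\sim ay^\theta$, so
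\[
h(t)\sim\theta^{-1}a^{-1/\theta}\big(\log(1/t)\big)^{(1-\theta)/\theta}.
\]
In (b) we have $h(t)\sim a^{-1}\log y$ and $\log(1/t)\sim ay/\log y$, so $h(t)\sim a^{-1}\log\log(1/t)$. In both cases \eqref{R} holds with $\alpha=0$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Both behaviours occur within the family $u\exp(a\sqrt{\log u})$ for $d\geq2$, and within the family $u^{1+a/\log\log u}$ for $d=1$. So the order of $\varphi_d$ in Theorem \ref{main} cannot be changed. Our proof does not decide whether these families have a single critical value of $a$.
\end{remark}

\end{document}
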